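\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\db}{\bar\partial}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Rationality of Complex Surfaces by Crossing One Wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In this note we derive the following theorem from the Seiberg--Witten equations, without computing, or even defining, an invariant:

\begin{thm}
If a complex surface $X$ admits a diffeomorphism, orientation preserving or not, onto a rational surface $Y$, then $X$ is rational.
\end{thm}

Friedman and Qin [FQ] proved this with Donaldson theory; see also [P]. The Seiberg--Witten proofs of Okonek and Teleman [OT1], [OT2], Friedman and Morgan [FM2] and Brussee [B] compute a non-zero invariant of a non-rational surface. To do so they construct monopoles from divisors by solving a vortex equation, and then determine the multiplicities of these monopoles. We omit this whole step. Instead we compare two \emph{empty} moduli spaces, one for $X$ and one for $Y$. They lie on opposite sides of the wall, and joining them gives a compact $1$-manifold with a single boundary point. The reduction to blow-ups at distinct points, the special polarization and the Hitchin metric used in [OT1] are not needed either: any two K\"ahler metrics will do.

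The model is the Riemann--Roch theorem. On a surface with $p_g=q=0$ it shows that $\frac12(K+L)$ or $\frac12(K-L)$ is effective whenever $L\equiv K$ (mod $2$) and $L^2=K^2$. The two claims below show that this alternative survives when the two classes are taken on different complex structures of the same manifold.

The ingredients are known. Claim 1 is Witten's observation [W], proved as in [FM2]. Claim 2 is the simplest case of the wall crossing of Kronheimer and Mrowka [KM]; it is our substitute for the omitted step, so we include its proof. The choice between two signs for the exceptional divisor comes from [OT1]. The closest earlier work is [OT3, Corollary 28], where non-vanishing is deduced from an empty linear system by wall crossing, and the alternative above can be extracted from that paper. Our contribution is the observation that this alternative needs no vortices, and that it gives the theorem in a few lines.

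As in [OT1], the results of [FM1] then yield the Van de Ven conjecture:

\begin{cor}
Diffeomorphic compact complex surfaces have the same Kodaira dimension.
\end{cor}

\noindent{\bf Proof} (of the Theorem){\bf:}
We use classical surface theory as in [BPV]. Since $X$ is simply connected, $q(X)=0$ and $b_+(X)=2p_g(X)+1$.

We may assume that the diffeomorphism preserves orientations. For if it reverses them, then $b_-(X)=1$, so $c_2(X)=2p_g+4$ and $c_1^2(X)=10p_g+8$. If $p_g\geq1$, then $X$ is of general type with $c_1^2\geq 3c_2$. By the Miyaoka--Yau theorem [Y], [Mi] such a surface is covered by the ball, and $X$ is not. So $p_g=0$ and $b_2=2$. Then $Y$ is a Hirzebruch surface, and we compose with a fibrewise reflection of this $S^2$-bundle.

Thus $X$ and $Y$ are two complex structures on one oriented, simply connected manifold $M$ with $b_+=1$. Both have $p_g=q=0$, so both Picard groups equal $H^2(M,\Z)$, and both surfaces are projective. We write divisor classes as elements of this group, and count $0$ as effective. Let $\KK_+$ be the component of $\{u\in H^2(M,\R)\mid u^2>0\}$ which contains the K\"ahler classes of $X$. After replacing $Y$ by its complex conjugate if necessary, $\KK_+$ contains those of $Y$ too. The nef classes of both surfaces lie in the closure of $\KK_+$, where all intersection numbers are non-negative.

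Suppose that $X$ is not rational, and let $\sigma:X\to X_{\min}$ be a contraction to a minimal surface. By Castelnuovo's criterion $2K_{\min}$ is effective. Hence $K_{\min}$ is nef, since an irreducible curve with $K_{\min}\cdot C<0$ would have $C^2<0$ and be a $(-1)$-curve. So
$$K_X=N+E,\qquad N:=\sigma^*K_{\min}\ \text{nef},\quad E\ \text{effective},\quad N\cdot E=0.$$
The surface $Y$ has a birational morphism to the plane or to a Hirzebruch surface. Pulling back a line or a fibre gives a nef class $H$ on $Y$ with $K_Y\cdot H<0$. Since $N\cdot H\geq0$, we can choose the sign in
$$L:=N\pm E$$
so that $L\cdot H\geq 0$. Then $L\equiv K_X\equiv K_Y$ (mod $2$), $L^2=K_X^2$, and
\begin{equation}\label{empty}
\begin{array}{l}
\frac12(K_X+L)\ \text{is not effective on}\ X,\\[3pt]
\frac12(K_Y-L)\ \text{is not effective on}\ Y.
\end{array}
\end{equation}
Indeed, the first class is $K_X$ or $K_X-E$, and $p_g(X)=0$. The second has negative intersection with $H$.

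\medskip
We contradict (\ref{empty}) using the ${\rm Spin}^c$-structure with determinant $L$; our conventions are those of [Mo]. A \emph{parameter} is a pair $(g,\eta)$ consisting of a metric on $M$ and a real $g$-selfdual $2$-form. The corresponding equations, for a unitary connection $A$ on the determinant line bundle and a positive spinor $\psi$, are
\begin{equation}\tag{SW}
D_A\psi=0,\qquad F_A^++i\eta=\mu(\psi).
\end{equation}
Here $\mu(\psi)$ is the imaginary selfdual form given by the trace-free part of $\psi\otimes\psi^*$. The Dirac operator $D_A$ has complex index $\frac18(L^2-\sign M)=\chi(\mathcal O_X)=1$. The usual Sobolev completions are understood. From the general theory we take only compactness and transversality ([KM], [Mo, Chapters 4--6]), in the following form. Let $(g_s,\eta_s)$, $s\in[-1,1]$, be a smooth path of parameters, and let $\WW$ be the space of solutions $(s,A,\psi)$ modulo gauge transformations.
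\begin{itemize}
\item[(a)] $\WW$ is compact and Hausdorff.
\item[(b)] If there are no solutions for $s=\pm1$, then after an arbitrarily small change of the path $\eta_s$ with fixed ends, the subset $\{\psi\neq0\}$ of $\WW$ is a manifold without boundary, of dimension $1+\frac14(L^2-2e(M)-3\sign M)=1$.
\end{itemize}

Let $\omega_g$ be the $g$-selfdual harmonic form with $[\omega_g]\in\KK_+$ and $[\omega_g]^2=1$, and put
$$w(g,\eta):=\int_M\eta\wedge\omega_g-2\pi L\cdot[\omega_g].$$
The \emph{wall} is the set $\{w=0\}$. As $iF_A$ represents $2\pi L$, every solution satisfies
\begin{equation}\label{wall}
w(g,\eta)=-i\int_M\mu(\psi)\wedge\omega_g .
\end{equation}

\medskip\noindent
{\bf Claim 1:} {\sl Let $g$ be a K\"ahler metric on $Z\in\{X,Y\}$, scaled so that its K\"ahler form is $\omega_g$, and let $t\in\R$. If {\rm(SW)} has a solution for $(g,t\omega_g)$, and $\pm w(g,t\omega_g)>0$, then $\frac12(K_Z\pm L)$ is effective on $Z$.}

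\medskip
Let $\LL$ be the smooth line bundle with Chern class $\frac12(K_Z+L)$. The connection $A$ and the Chern connection of $K_Z$ induce a connection $B$ on $\LL$ with $2F_B^{0,2}=F_A^{0,2}$. A positive spinor is a pair $\psi=(\alpha,\beta)\in\Omega^0(\LL)\oplus\Omega^{0,2}(\LL)$, and one has [Mo, Chapter 7]
$$D_A\psi=\sqrt2\,(\db_B\alpha+\db_B^*\beta),\quad
\mu(\psi)^{0,2}=\tfrac12\bar\alpha\beta,\quad
\mu(\psi)^{1,1}=\tfrac i4(|\alpha|^2-|\beta|^2)\,\omega_g .$$
A solution therefore has $F_B^{0,2}=\frac14\bar\alpha\beta$. Applying $\db_B$ to the Dirac equation and pairing with $\beta$ gives
$$\tfrac14\|\bar\alpha\beta\|_{L^2}^2+\|\db_B^*\beta\|_{L^2}^2=0 .$$
Hence $F_B^{0,2}=0$, $\db_B^*\beta=0$ and $\db_B\alpha=0$. Thus $B$ makes $\LL$ holomorphic, $\alpha$ is a holomorphic section, and $\beta$ is a harmonic $(0,2)$-form. If $w>0$, then $\alpha\ne0$ by (\ref{wall}), so $H^0(\LL)\neq0$. If $w<0$, then $\beta\neq0$, so $H^0(K_Z\otimes\LL^{-1})=H^2(\LL)^*\neq0$. Claim 1 follows.

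\medskip\noindent
{\bf Claim 2:} {\sl If $w$ is negative at one parameter and positive at another, then {\rm(SW)} has a solution for at least one of the two.}

\medskip
Fix a metric $g_0$, and a connection $A_0$ for which $\dim\ker D_{A_0}$ is minimal. Then $D_{A_0}$ is surjective. Otherwise, the index being $1$, there are non-zero spinors $\varphi\in\ker D_{A_0}$ and $\xi\in\ker D_{A_0}^*$. By unique continuation there is a point where neither vanishes. Clifford multiplication by a suitable real covector takes $\varphi$ to $\xi$ at this point, so a real $1$-form $a$ supported nearby has $\langle a\cdot\varphi,\xi\rangle_{L^2}\neq0$. For small $\varepsilon\ne0$, the kernel of $D_{A_0+i\varepsilon a}$ is isomorphic to that of a linear map
$$\ker D_{A_0}\longrightarrow\ker D_{A_0}^*,\qquad
v\longmapsto\tfrac{i\varepsilon}2\,{\rm pr}(a\cdot v)+O(\varepsilon^2),$$
where pr is the orthogonal projection. This map is not zero, which contradicts minimality.

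Since $M$ is simply connected, every connection is gauge equivalent to a unique $A_0+ia$ with $d^*a=0$, and only the constant gauge transformations preserve this condition. By Hodge theory for $g_0$,
\begin{equation}\label{hodge}
d^+:\ker d^*\longrightarrow\omega_{g_0}^{\perp}\subset\Omega^2_+
\quad\text{is an isomorphism.}
\end{equation}

Assume now that neither of the two parameters admits a solution. Join the first to the second by a path $(g_s,\eta_s)$, $s\in[-1,1]$, with $g_s=g_0$ for $s$ near $0$ and $\eta_0=iF_{A_0}^+$. Then $(A_0,0)$ is a solution for $s=0$, and $w(s):=w(g_s,\eta_s)$ satisfies $w(-1)<w(0)=0<w(1)$. Adding $f(s)\omega_{g_s}$ to $\eta_s$ adds $f(s)$ to $w(s)$, so with a suitable $f$ vanishing at $-1,0,1$ we achieve $w'>0$ everywhere.

Perturb the path slightly as in (b). We still have $w'>0$, and the only zero $s_0$ of $w$ is close to $0$. By (\ref{wall}) and (\ref{hodge}), $\WW$ has exactly one point with $\psi=0$. It lies over $s_0$, and its connection is close to $A_0$, so its Dirac operator is still surjective. We call this connection $A_0$ from now on.

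Consider the solutions $(s,A_0+ia,\psi)$, $d^*a=0$, near this point. For small $a$ the operator $D_{A_0+ia}$ is surjective of index $1$, so its kernel is spanned by a spinor $\varphi(a)$ depending smoothly on $a$. Modulo constant gauge transformations, the Dirac equation thus says that $\psi=\sqrt r\,\varphi(a)$ for a unique $r\geq0$. The other equation becomes
$$d^+a+\eta_s-\eta_{s_0}+ir\,\mu(\varphi(a))=0 .$$
At $(a,s,r)=(0,s_0,0)$, the derivative of the left side with respect to $(a,s)$ is $(\dot a,\dot s)\mapsto d^+\dot a+\dot s\,\eta'_{s_0}$. It is an isomorphism by (\ref{hodge}), because $\int_M\eta'_{s_0}\wedge\omega_{g_0}=w'(s_0)\neq0$. By the implicit function theorem, each small $r$ determines exactly one solution $(a,s)$ near $(0,s_0)$. So $r$ identifies a neighbourhood of our point in $\WW$ with an interval $[0,\varepsilon)$.

By (a) and (b), $\WW$ is then a compact $1$-manifold with exactly one boundary point. No such manifold exists, and Claim 2 follows.

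\medskip
Finally take any K\"ahler metrics $g_X$ on $X$ and $g_Y$ on $Y$, scaled as in Claim 1. For large $t$ we have
$$w(g_Y,-t\omega_{g_Y})<0<w(g_X,t\omega_{g_X}).$$
By Claim 2 one of these two parameters admits a solution, and by Claim 1 this contradicts (\ref{empty}). Hence $X$ is rational. \hfill$\blacksquare$

\vspace{8mm}
\centerline{\Large\bf Bibliography}
\vspace{4mm}
\parindent0pt
\parskip4pt

[BPV] Barth, W., Peters, C., Van de Ven, A.: {\it Compact complex surfaces}, Springer (1984)

[B] Brussee, R.: {\it The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. 2, 103--146 (1996)

[FM1] Friedman, R., Morgan, J.W.: {\it Smooth four-manifolds and complex surfaces}, Springer (1994)

[FM2] Friedman, R., Morgan, J.W.: {\it Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. 6 (1997); alg-geom/9502026

[FQ] Friedman, R., Qin, Z.: {\it On complex surfaces diffeomorphic to rational surfaces}, Invent. Math. 120 (1995); alg-geom/9404010

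[KM] Kronheimer, P., Mrowka, T.: {\it The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1, 797--808 (1994)

[Mi] Miyaoka, Y.: {\it On the Chern numbers of surfaces of general type}, Invent. Math. 42 (1977); {\it The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984)

[Mo] Morgan, J.W.: {\it The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press (1996)

[OT1] Okonek, Ch., Teleman, A.: {\it Seiberg--Witten invariants and the Van de Ven conjecture}, alg-geom/9505013 (1995)

[OT2] Okonek, Ch., Teleman, A.: {\it Seiberg--Witten invariants and rationality of complex surfaces}, Math. Z. 225 (1997); alg-geom/9505014

[OT3] Okonek, Ch., Teleman, A.: {\it Seiberg--Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula}, Internat. J. Math. 7 (1996); numbering as in alg-geom/9603003

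[P] Pidstrigatch, V.: {\it Some glueing formulas for spin polynomials and a proof of the Van de Ven conjecture}, alg-geom/9406007 (1994)

[W] Witten, E.: {\it Monopoles and four-manifolds}, Math. Res. Lett. 1, 769--796 (1994)

[Y] Yau, S.-T.: {\it Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74, 1798--1799 (1977)

\end{document}
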